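\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\title{Ultradiscrete limit of general Bessel function type solutions of arbitrary order for the Painlev\'e III equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
The discrete Painlev\'e III equation has Casorati determinant solutions built from an arbitrary solution of the $q$-Bessel equation. We calculate their ultradiscrete limit with parity variables for every real order, every size of the determinant and every integer time. The entries may be any linear combination of two independent solutions whose ratio of coefficients behaves as $\kappa q^C$, apart from finitely many values of $\kappa$ for each determinant. The known result, for the $q$-Bessel function of integer order, is a special case and reduces to one product formula. Narasaki's ultradiscrete Bessel function is also obtained as a limit.

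\section{Introduction}
Ultradiscretization \cite{TTMS} derives a piecewise linear equation from a difference equation by writing the variables as $e^{X/\varepsilon}$ and letting $\varepsilon\to+0$. Its extension with parity variables (p-ultradiscretization) \cite{MIMS} attaches a sign to each amplitude $X$, so that oscillating solutions can be treated. We put $q=e^{Q/\varepsilon}$ with $Q<0$. All asymptotic notation refers to $q\to+0$, and $x\sim y$ means $x/y\to1$. We use the following principle (see \cite{IST}).

\begin{lem}\label{lem:ud}
If a solution of a polynomial difference equation satisfies $x_n\sim\alpha_nq^{X_n}$ with real constants $\alpha_n\ne0$, then the signs $\operatorname{sgn}\alpha_n$ and the amplitudes $QX_n$ solve the p-ultradiscrete equation. $\blacksquare$
\end{lem}
Indeed, once the negative monomials are transposed, $\varepsilon\log$ of each side tends to the largest amplitude on that side.

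For the $q$-Painlev\'e II equation, the limit of the determinant solutions was found in \cite{IST} when the entries are the $q$-Ai or the $q$-Bi function. Igarashi, Isojima and Takemura \cite{IIT} extended this to linear combinations, in the range where all arguments are negative, and obtained richer solutions (see also \cite{IT}). Riccati type solutions of other ultradiscrete Painlev\'e equations are studied in \cite{O,TT}. For the Painlev\'e III equation, ultradiscrete solutions were constructed from initial value problems in \cite{ISTa}. The closest work to ours is that of Isojima \cite{I}, who evaluated the determinant \eqref{eq:tau} below for the $q$-Bessel function of order $\nu\in\Z_{\ge0}$. (See also \cite{I2}; our comparisons are with the text of \cite{I} only.)

We recall the discrete solutions. Put $t_n=(1-q)^2q^{2n}$ and let $Z_\nu$ be any solution of the $q$-Bessel equation
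\begin{equation}
Z_\nu(n+2)-(q^\nu+q^{-\nu})Z_\nu(n+1)+(1+t_n)Z_\nu(n)=0. \label{eq:bessel}
\end{equation}
Define $Z_{\nu+1}$ by the contiguity relation
\begin{equation}
(1-q)q^nZ_{\nu+1}(n)=q^{-\nu}Z_\nu(n+1)-Z_\nu(n), \label{eq:contig}
\end{equation}
and set $\tau_0^\nu=1$ and
\begin{equation}
\tau_N^\nu(n)=\det\bigl(Z_\nu(n+2i+j)\bigr)_{0\le i,j\le N-1}. \label{eq:tau}
\end{equation}
Kajiwara, Ohta and Satsuma \cite[eqs.~(20)--(24), (51), (53)]{KOS} proved that these determinants satisfy a system of bilinear equations, and that
\begin{equation}
w_N^\nu(n)=(1-q)q^{n+\nu+3N}\frac{\tau_{N+1}^{\nu+1}(n)\,\tau_N^\nu(n+1)}{\tau_{N+1}^\nu(n)\,\tau_N^{\nu+1}(n+1)} \label{eq:w}
\end{equation}
solves the discrete Painlev\'e III equation
\begin{equation}
w(n+1)w(n-1)=-q^{4N}\frac{(w(n)-q^{\nu+5N}t_n)(w(n)+q^{3N-\nu-2}t_n)}{(w(n)+q^{\nu+N})(w(n)-q^{3N-\nu})}. \label{eq:dP3}
\end{equation}

Our aim is to evaluate \eqref{eq:tau} for real $\nu$ and for the general solution of \eqref{eq:bessel}. Since \eqref{eq:bessel} is even in $\nu$, we assume $\nu\ge0$. The obstacle is cancellation among the largest terms. We transform \eqref{eq:tau} into a sum over configurations of $N$ particles which converges for all $n$, and then determine exactly which cancellations occur.

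Section 2 treats the solutions of \eqref{eq:bessel} and settles a problem left open in \cite{I}. Section 3 states and proves the main result. Section 4 contains concluding remarks.

\section{$q$-Bessel and $q$-Neumann functions and the ultradiscrete limit}
We write $p=q^2$, $(a;p)_\infty=\prod_{j\ge0}(1-ap^j)$ and $\Pi_n=(-t_n;p)_\infty$. Then
\begin{equation}
\Pi_n\sim1\quad(n\ge1),\qquad \Pi_n\sim2q^{-n(n-1)}\quad(n\le0). \label{eq:Pi}
\end{equation}
For real $e$ let
\[
\phi_\nu(e,n)=(1-q)^eq^{\frac{e^2-\nu^2}{2}+ne}\,
\frac{(q^{e-\nu+2};p)_\infty(q^{e+\nu+2};p)_\infty}{(p;p)_\infty^2}.
\]
We define
\begin{align}
\Pi_nJ_{\pm\nu}(n)&=\sum_{j\ge0}(-1)^j\phi_\nu(\pm\nu+2j,n), \label{eq:J}\\
\Pi_nY_\nu(n)&=\sum_{j\ge0}(-1)^{j+\nu}\Bigl(1+\frac{\partial_e}{\log q}\Bigr)\phi_\nu(e,n)\Big|_{e=-\nu+2j}\qquad(\nu\in\Z). \label{eq:Y}
\end{align}
The series \eqref{eq:J} is that of Jackson's second $q$-Bessel function, and for $\nu\in\Z$ the function $J_\nu$ is the one used in \cite[Proposition 1]{I}. The $q$-Neumann function $Y_\nu$ is the second solution given by Frobenius' method. The term $1$ in \eqref{eq:Y} adds $J_\nu$ to it and fixes our normalization. We take
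\begin{equation}
Z_\nu=\begin{cases}J_\nu+cJ_{-\nu}&(\nu\notin\Z)\\ J_\nu+cY_\nu&(\nu\in\Z).\end{cases} \label{eq:seed}
\end{equation}

\subsection{Evaluation of the coefficients}
Put $\Lambda_\pm=\pm\nu+2\Z_{\ge0}$. We call the elements of $\Lambda_+\cup\Lambda_-$ \textit{sites}. A site $e$ is \textit{low} if $e<\nu$ and \textit{high} otherwise. Define
\[
V(e)=\frac{e^2-\nu^2}{2}+\sum_{l\ge1}\min(0,e-\nu+2l),
\]
so that
\begin{equation}
V(e+2)-V(e)=\omega(e):=\max(2e+2,\ e+\nu). \label{eq:omega}
\end{equation}
The sign of a site is defined by $\sigma(\nu+2j)=(-1)^j$ on $\Lambda_+$. On the other sites we put $\sigma(-\nu+2j)=(-1)^{\max(j,\lfloor\nu\rfloor)}$ if $\nu\notin\Z$, and $\sigma=1$ if $\nu\in\Z$. In both cases all low sites have the same sign.

\begin{prop}\label{prop:seed}
(i) The function \eqref{eq:seed} solves \eqref{eq:bessel}. The function $Z_{\nu+1}$ in \eqref{eq:contig} again has the form \eqref{eq:seed}, with $c$ replaced by $-c$ if $\nu\notin\Z$ and unchanged if $\nu\in\Z$.

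(ii) We have $G(n):=\Pi_nZ_\nu(n)=L[y^n]$, where
\[
L[F]=\sum_{e:\ \mathrm{site}}\sigma(e)v(e)q^{V(e)}\,(L_eF)(q^e)
\]
and
\[
L_e=\begin{cases}
1&(\nu\notin\Z,\ e\in\Lambda_+)\\
c&(e\notin\Lambda_+)\\
1+c\,(\psi(e)+y\partial_y)&(\nu\in\Z,\ e\in\Lambda_+).
\end{cases}
\]
Here $v(e)\to1$ for every site. On $\Lambda_+$ we have $v(e)=(1-q)^e(1+O(q^2))$ and $\psi(e)=e+1+O(q)$. Moreover $v(e)$ and $\psi(e)/(1+|e|)$ are bounded uniformly in $e$ and $q\le1/2$.
\end{prop}
(proof) (i) Equation \eqref{eq:bessel} is equivalent to
\begin{equation}
(1+t_{n+1})G(n+2)-(q^\nu+q^{-\nu})G(n+1)+G(n)=0. \label{eq:G}
\end{equation}
Put $\chi(e)=(1-q^{e-\nu})(1-q^{e+\nu})$. The operator in \eqref{eq:G} sends $\phi_\nu(e,n)$ to $\chi(e)\phi_\nu(e,n)+\chi(e+2)\phi_\nu(e+2,n)$. By telescoping, it sends $\sum_j(-1)^j\phi_\nu(e+2j,n)$ to $\chi(e)\phi_\nu(e,n)$. This vanishes at $e=\pm\nu$, and has a double zero at $e=-\nu$ when $\nu\in\Z$. Hence \eqref{eq:J} and \eqref{eq:Y} give solutions.

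By \eqref{eq:G}, relation \eqref{eq:contig} reads
\[
\Pi_nZ_{\nu+1}(n)=\frac{q^{-2\nu}G(n)-q^{-\nu}G(n-1)}{(1-q)q^n}.
\]
This operator sends $\phi_\nu(e,n)$ to $-\phi_{\nu+1}(e-1,n)$ identically in $e$. Since $\phi_{\nu+1}(\nu-1,n)=0$, the second assertion follows.

(ii) A factor $1-q^x$ tends to $1$ for $x>0$ and is $\sim-q^x$ for $x<0$. This gives $V$, $\sigma$ and $v$ wherever $\phi_\nu\ne0$. Now let $\nu\in\Z$. At a high site, $\partial_e\log\phi_\nu/\log q=n+e+O(q)$. At a low site $e=\nu-2j$, the product $(q^{e-\nu+2};p)_\infty$ has $j-1$ negative factors and one vanishing factor, whose derivative is $-\log q$. The resulting sign $(-1)^j$ cancels the sign in \eqref{eq:Y}. The uniform bounds are immediate from the products. $\blacksquare$

The two solutions in \eqref{eq:seed} grow differently as $n\to\infty$, so they are independent.

\subsection{Ultradiscrete limit and supplementary result}
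Let $j(u)=\max(0,\lfloor(1-u)/2\rfloor)$, which is the largest minimizer of $j(j+u)$ on $\Z_{\ge0}$. Define
\[
f(u)=(-1)^{j(u)}q^{2j(u)(j(u)+u)}\times
\begin{cases}-2q&(u=-1,-3,-5,\dots)\\ 1&(\text{otherwise}).\end{cases}
\]
The $j$th term of $\Pi_nJ_\nu(n)$ is $(-1)^j(1-q)^{\nu+2j}q^{n\nu+2j(j+n+\nu)}(1+O(q^2))$. Therefore
\[
J_\nu(n)\sim q^{n\nu}f(n+\nu)/\Pi_n .
\]
When $n+\nu$ is negative and odd, two terms cancel to leading order and leave the factor $(1-q)^2-1\sim-2q$.

For $\nu\in\Z$, Narasaki found another solution of the ultradiscrete Bessel equation (see \cite[Appendix A]{I}). With initial value $(1,0)$ at $n=0$, it agrees with the limit of $J_\nu$ except when $n+\nu$ is negative and odd. There its sign and amplitude are
\begin{equation}
(-1)^{\frac{n+\nu-1}{2}},\qquad \frac{n(n-4)-(\nu+3)(\nu-1)}{2}\,Q. \label{eq:Nara}
\end{equation}
This discrepancy was left as a problem in \cite{I}. It comes from the choice of lattice.

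\begin{prop}
Narasaki's function is the ultradiscrete limit of the $q$-Bessel function taken on the lattice $x=q^n/(1-q)$ instead of $x=q^n$.
\end{prop}
(proof) The change of lattice replaces $1-q$ by $1$ in $\phi_\nu$ and in $t_n$. It does not affect \eqref{eq:Pi}, nor the limit when a single term dominates. Let $n+\nu=-2r-1$ with $r\ge0$. We have to evaluate
\[
\Sigma=\sum_{j\in\Z}(-1)^jp^{j(j-2r-1)}(p^{j+1};p)_\infty(p^{j+\nu+1};p)_\infty ,
\]
in which the terms with $j<0$ vanish. By Euler's expansion, the product of the last two factors is $\sum_{l\ge0}(-1)^lA_lp^{jl}$, where
\[
A_l=\sum_{a+b=l}\frac{p^{\binom{a+1}{2}+\binom{b+1}{2}+\nu b}}{(p;p)_a(p;p)_b}=O\bigl(p^{(l^2+2l)/4}\bigr)
\]
uniformly in $l$. The double series converges absolutely. For even $l$ the sum over $j$ vanishes, by the reflection $j\mapsto2r+1-l-j$. Completing the square for odd $l$, we obtain
\[
\Sigma=\Bigl(\sum_{j\in\Z}(-1)^jp^{j^2}\Bigr)\sum_{i\ge0}(-1)^{r+1-i}A_{2i+1}p^{-(r-i)^2}.
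\]
Since $A_{2i+1}=O(p^{(i+1)^2})$, the $i$th term is $O(p^{1-r^2+2i(r+1)})$. Hence $\Sigma\sim(-1)^{r+1}(1+p^\nu)p^{1-r^2}$. The function thus has sign $(-1)^{r+1}$ and exponent $n\nu+n(n-1)+2-2r^2$, which is \eqref{eq:Nara}. $\blacksquare$

\section{Special solutions of the discrete Painlev\'e III equation and their ultradiscrete limit}
We introduce some notation and then state the main result. Fix $N\ge1$ and $n\in\Z$. For $0\le i\le N-1$ put
\[
n_i=n-N+1+3i,\qquad \E_i(e)=V(e)+n_ie .
\]
A \textit{configuration} is a sequence of sites $S=(e_0\ge e_1\ge\dots\ge e_{N-1})$, and we say that particle $i$ is at $e_i$. Each site holds at most one particle, except that for $\nu\in\Z$ a high site may hold two. Let
\[
E(S)=\sum_i\E_i(e_i),\qquad \sigma(S)=\prod_i\sigma(e_i).
\]
For $\nu\notin\Z$, let $k(S)$ be the number of particles in $\Lambda_-$. For $\nu\in\Z$, let $k(S)=h(S)+2d(S)$, where $h(S)$ is the number of low particles and $d(S)$ is the number of doubly occupied sites.

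For $\nu\in\Z$ we need some explicit configurations.
\begin{itemize}
\item Let $a_i$ be the least $e\in\nu+2\Z$ with $e>\min(-n_i-1,\,-2n_i-\nu)$. By \eqref{eq:omega}, it is the largest minimizer of $\E_i$ on $\nu+2\Z$.
\item For $0\le h\le\nu$ and $0\le d\le\infty$, let $b^{h,d}$ be the configuration whose entries $b_{N-1},b_{N-2},\dots,b_0$ are the first $N$ terms of
\[
\underbrace{-\nu,\,-\nu+2,\,\dots}_{h\text{ terms}},\ \
\underbrace{\nu,\,\nu,\,\nu+2,\,\nu+2,\,\dots}_{2d\text{ terms}},\ \
\nu+2d,\ \nu+2d+2,\ \dots
\]
\item For $k\in\{0,1,\dots,\nu,\nu+2,\nu+4,\dots\}\cup\{\infty\}$, put $h=\min(k,\nu)$, $d=(k-h)/2$ and $b=b^{h,d}$. Define $S_k$ by
\[
e_i=\max(a_i,b_i).
\]
Particle $i$ is \textit{tied} if $a_i>b_i$ and $\E_i(a_i-2)=\E_i(a_i)$. Let $\mu_k$ and $r_k$ be the numbers of tied particles of $S_k$ at low and at high sites.
\item Such a $k$ is \textit{admissible} if $k=0$, or if $1\le k\le N$ and $a_{N-k}\le\nu+2d-2$.
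\end{itemize}

\begin{thm}\label{thm:main}
Let $\nu\ge0$, and let $c\sim\kappa q^C$ in \eqref{eq:seed}, with real $C$ and real $\kappa\ne0$. Then
\begin{equation}
\tau_N^\nu(n)=\frac{q^{2\binom N3+M}}{\Pi_n\Pi_{n+2}\cdots\Pi_{n+2N-2}}\,\bigl(P(\kappa)+o(1)\bigr), \label{eq:main}
\end{equation}
with $M$ and $P$ as below. The polynomial $P$ has integer coefficients and degree at most $N$, and it is never the zero polynomial. For all but finitely many $C$ it is a monomial.

\medskip\noindent
Case (A): $\nu\notin\Z$.
\[
M=\min_S\{E(S)+Ck(S)\},\qquad P=\sum_{S\ \mathrm{minimizing}}\sigma(S)\kappa^{k(S)} .
\]
A minimizing $S$ is obtained by choosing distinct sites $g_0,\dots,g_{N-1}$ in turn, where $g_j$ minimizes
\begin{equation}
V(e)+n_0e+C\,\mathbf 1_{\Lambda_-}(e)+3\sum_{l<j}\min(e,g_l) \label{eq:greedy}
\end{equation}
among the unused sites. Except for at most $N$ values of $C$, all minimizing $S$ have the same $k(S)$ and the same $\sigma(S)$.

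\medskip\noindent
Case (B): $\nu\in\Z$, $C>0$. Put $\lambda=\min(C,1)$, and let $\eta=2\kappa$, $2\kappa-2$, $-2$ for $C<1$, $C=1$, $C>1$ respectively. Then
\begin{align*}
M&=\min_{k\ \mathrm{admissible}}\{E(S_k)+Ck+\lambda r_k\},\\
P&=\sum_{k\ \mathrm{minimizing}}2^{\mu_k}(-2)^{d(S_k)}\sigma(S_k)\,\kappa^k\eta^{r_k}.
\end{align*}

\noindent
Case (C): $\nu\in\Z$, $C\le0$. Put $\beta=1$ for $C<0$ and $\beta=1+1/\kappa$ for $C=0$. Then
\[
M=E(S_\infty)+NC,\qquad P=(-2)^{d(S_\infty)}\sigma(S_\infty)\,\kappa^NR(\beta).
\]
The polynomial $R$, given in subsection \ref{sec:C}, is positive for $\beta>0$, and its real zeros are non-positive integers.
\end{thm}

By \eqref{eq:Pi}, whenever $P(\kappa)\neq0$ the ultradiscrete limit of $\tau_N^\nu(n)$ has sign $\operatorname{sgn}P(\kappa)$ and amplitude
\begin{equation}
Q\Bigl\{M+2\binom N3+\sum_{0\le i<N,\ n+2i\le0}(n+2i)(n+2i-1)\Bigr\}. \label{eq:amp}
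\end{equation}
The proof occupies the next four subsections.

\subsection{Expansion of the determinant}
The following identity lifts to determinants the $q$-Euler transformation used in \cite{I} for a single function. Multivariable transformations of a similar kind appear in \cite{BF}.

\begin{prop}\label{prop:dual}
For every solution of \eqref{eq:bessel},
\[
\tau_N^\nu(n)\prod_{i=0}^{N-1}\Pi_{n+2i}=q^{2\binom N3}D,\qquad D:=\det\bigl(G(n_0+2i+j)\bigr)_{0\le i,j\le N-1}.
\]
\end{prop}
(proof) Let $T$ be the shift $n\mapsto n+1$, and put $U=(1+t_n)T$ and $s=q^\nu+q^{-\nu}$. Then $\Pi_nZ_\nu(n+j)=(U^jG)(n)$, and \eqref{eq:G} says that $UG=(s-T^{-1})G$. Since $t_{n+l}=p^lt_n$, we have $UT^{-l}=T^{-l}\{p^lU+(1-p^l)T\}$. Thus
\[
UT^{-l}G=-p^lT^{-l-1}G+sp^lT^{-l}G+(1-p^l)T^{-l+1}G ,
\]
where the last term is absent for $l=0$. By induction, $U^jG$ is a linear combination of $G,T^{-1}G,\dots,T^{-j}G$ with coefficients independent of $n$, the last coefficient being $(-1)^jp^{\binom j2}$. Column operations turn the left side into $(-1)^{\binom N2}p^{\binom N3}\det(G(n+2i-j))$. Reversing the columns completes the proof. $\blacksquare$

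It remains to prove $D=q^M(P+o(1))$ and the stated properties of $P$. As in \cite{IST,I}, we expand by multilinearity. Symmetrizing, and using the two Vandermonde determinants in $y_i$ and $y_i^2$, we get
\begin{align*}
D&=\frac1{N!}L^{\otimes N}\Bigl[\prod_iy_i^{n_0}\prod_{i<j}(y_j-y_i)^2(y_i+y_j)\Bigr]\\
&=\frac1{N!}L^{\otimes N}\Bigl[\prod_iy_i^{n_i}\prod_{i<j}\rho(y_i/y_j)\Bigr],\qquad \rho(x)=(1-x)^2(1+x).
\end{align*}
We group the terms according to the multiset of sites.

For $\nu\notin\Z$, repeated sites contribute nothing. Hence $D=\sum_SW(S)$ over configurations, with
\begin{equation}
W(S)\sim\sigma(S)\,c^{k(S)}q^{E(S)}. \label{eq:WA}
\end{equation}

For $\nu\in\Z$, each variable is differentiated at most once. If $m$ variables share a site, the function vanishes there to order $m(m-1)$. So $m\le2$, and $m=2$ requires a high site with both derivatives acting on $(y_j-y_i)^2$. Including the symmetry factor $1/2$, this replaces the corresponding $\rho$ by $-2$. Therefore $D=\sum_SW(S)$ with
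\begin{multline}
W(S)=(-2)^{d(S)}\sigma(S)\,c^{k(S)}q^{E(S)}\prod_iv(e_i)\\
\times\prod_{i\ \mathrm{single}}\bigl\{1+c\,(n_i+\psi(e_i)+y_i\partial_{y_i})\bigr\}\prod_{i<j,\ e_i\ne e_j}\rho(y_i/y_j)\Big|_{y_i=q^{e_i}} . \label{eq:WB}
\end{multline}
Here a particle is \textit{single} if it is alone on a high site.

In all cases $E(S)\ge\frac14\sum e_i^2-\mathrm{const}$. By the uniform bounds in Proposition \ref{prop:seed}, the series converges absolutely, and all but finitely many configurations together contribute $o(q^M)$. We may therefore evaluate it term by term.

\subsection{Case (A)}
By \eqref{eq:WA}, $D=q^M(P+o(1))$. We must justify the rule \eqref{eq:greedy} and exclude cancellation in $P$.

Regard $S$ as a set of sites, keep $n_0$ fixed, and allow any size. The function to be minimized is
\begin{equation}
F(S)=\sum_{e\in S}\{V(e)+n_0e+C\,\mathbf 1_{\Lambda_-}(e)\}+3\sum_{\{e,e'\}\subset S}\min(e,e'). \label{eq:F}
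\end{equation}
Call $S$ \textit{optimal} if it minimizes $F$ among the sets of its size. The next lemma is the exchange property behind the greedy algorithms of \cite{DW,GP}. We include a proof for our setting.

\begin{lem}\label{lem:exch}
Let $S,S'$ be optimal with $|S|\le|S'|$, and let $e\in S\setminus S'$. Then there is $e'\in S'\setminus S$ such that interchanging $e$ and $e'$ leaves both sets optimal.
\end{lem}
(proof) Let $H_S(u)=\#\{g\in S:g>u\}$. The last sum in \eqref{eq:F} equals
\[
-\nu\binom{|S|}{2}+\int_{-\nu}^\infty\binom{H_S(u)}{2}du .
\]
The step function $H_{S'}-H_S$ is non-negative far to the left and zero far to the right. It rises by one at the points of $S\setminus S'$ and falls by one at the points of $S'\setminus S$.

If it is positive just to the right of $e$, let $e'$ be the next point of $S'\setminus S$ to the right. Otherwise it is negative just to the left of $e$, and we let $e'$ be the next such point to the left. In either case the interchange moves $H_S$ and $H_{S'}$ one unit towards each other between $e$ and $e'$. By convexity of $\binom H2$, the sum $F(S)+F(S')$ does not increase, so both new sets are optimal. $\blacksquare$

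Applying the lemma repeatedly, we see that every optimal set lies in an optimal set with one more element. This proves the rule \eqref{eq:greedy}. We also see that any two optimal sets of the same size are joined by a chain of optimal sets, each step moving one particle.

\begin{lem}\label{lem:sign}
Suppose that $S$ is optimal and stays optimal when a particle is moved from $e$ to $e+2m$, where $m\ge1$ is an integer. Then $m=1$, and both sites are low.
\end{lem}
(proof) For real $u$ put
\[
\delta(u)=\omega(u)+2n_0+3\sum_{g\in S}\{\min(u+2,g)-\min(u,g)\}.
\]
Moving a particle from $g$ to a vacant site $g+2m$ changes $F$ by $\sum_{l=0}^{m-1}\delta(g+2l)$. The slope of $\omega$ is $1$ or $2$. Hence the continuous function $\delta$ decreases strictly on each interval $[g-2,g]$ with $g\in S$, and increases strictly outside these intervals.

We claim that $\delta(g)\ge0$ for all $g\in S$. If $g+2\notin S$, this follows from optimality. If $g+2\in S$, then $\delta(g)>\delta(g+2)$, and we use downward induction.

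Now let $u\ge e$. If $S$ meets $(u,u+2]$ in a point $g$, then $\delta(u)>\delta(g)\ge0$. If it does not and $u\notin S$, then $\delta$ increases from the nearest particle below $u$ up to $u$, so again $\delta(u)>0$. Thus $\delta(u)\ge0$, with equality only if $u\in S$ and $S\cap(u,u+2]=\emptyset$.

The hypothesis therefore gives $\delta(e+2l)=0$ for $0\le l<m$. From $\delta(e)=0$ we get $e+2\notin S$, so $\delta(e+2)>0$ and $m=1$. Moreover $0=\delta(e)=\omega(e)+2n_0+6H_S(e)$. If $e+2$ were high, then $\omega(e)=2e+2$ and $e$ would be an integer. This is impossible for $\nu\notin\Z$. $\blacksquare$

As a function of $C$, $M$ is a minimum of affine functions with slopes $0,1,\dots,N$, so it has at most $N$ corners. Away from the corners all minimizers have the same $k$. Each step of a chain between them then stays within $\Lambda_+$ or within $\Lambda_-$, and preserves $\sigma(S)$ by Lemma \ref{lem:sign}. Hence $P$ is a non-zero monomial. At a corner, the lowest power of $\kappa$ in $P$ comes from the minimizers for slightly larger $C$, so again $P\not\equiv0$. This proves Case (A).

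\subsection{Case (B)}
From now on $\nu\in\Z$. The increment $\E_i(e+2)-\E_i(e)=\omega(e)+2n_i$ is an even integer, and it grows by $2$ or $4$ when $e$ grows by $2$. Since $n_{i+1}=n_i+3$, we obtain
\begin{equation}
\text{every minimizer of }\E_i\text{ on }\nu+2\Z\text{ is at least }a_{i+1}+2. \label{eq:sep}
\end{equation}

\begin{lem}\label{lem:pack}
Let $b=b^{h,d}$. The minimizers of $\E_i$ on the sites $e\ge b_i$ are $\max(a_i,b_i)$ and, if $i$ is tied, $a_i-2$. At any other such site $\E_i$ is larger by at least $2$. Every choice of minimizers $e_i$ is a configuration, and in it $e_i=e_{i+1}$ only if $b_i=b_{i+1}=e_i$.
\end{lem}
(proof) The first two statements follow from the increments. By \eqref{eq:sep}, $e_i>a_{i+1}$. Also $e_i\ge b_i\ge b_{i+1}$, so $e_i\ge e_{i+1}$. Equality forces $e_{i+1}=b_{i+1}$, and hence $b_i=b_{i+1}$. $\blacksquare$

Unlike in Case (A), the largest terms do cancel, so we sum the cancelling terms first. Call $i$ \textit{resonant} if $-n_i-1$ is a high site. Its \textit{slot} is then $\{-n_i-1,-n_i+1\}$, the set of minimizers of $\E_i$. Consecutive indices are never both resonant, and different slots are at distance at least $4$.

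A resonant particle is \textit{loose} in $S$ if it lies in its slot and no other particle does. Let $r(S)$ be the number of loose particles. Moving loose particles within their slots changes neither $E$, $k$, $d$ nor the set of loose particles. This divides the configurations into \textit{orbits} of size $2^{r(S)}$. Put
\[
E^*(S)=E(S)+Ck(S)+\lambda r(S).
\]

\begin{lem}\label{lem:orbit}
Let $S$ be the member of an orbit whose loose particles are all at their upper sites. The sum of $W$ over the orbit is
\[
q^{E^*(S)}\bigl\{(-2)^{d(S)}\sigma(S)\kappa^{k(S)}\eta^{r(S)}+o(1)\bigr\}.
\]
\end{lem}
(proof) Expand the product of the $\rho$'s in \eqref{eq:WB} into monomials in the ratios $y_i/y_j$. For each monomial, the sum over the orbit factorizes over the loose particles. Suppose that a loose particle $i$, with slot $\{e,e+2\}$, occurs in none of the ratios of the monomial. By Proposition \ref{prop:seed}, it contributes $\sigma(e+2)$ times
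\[
(1-q)^e\bigl\{(1-q)^2(1+2c)-1+O(q^2)+O(qc)\bigr\}=q^\lambda(\eta+o(1)).
\]
So the constant monomial gives the stated term.

Every ratio is $O(q^2)$, and it is $O(q^4)$ if both particles are loose. Hence a non-constant monomial involving $m$ loose particles is $O(q^{\max(2,2m)})$ on the whole orbit. The other loose particles contribute $O(q^{\lambda(r(S)-m)})$. Since $\lambda\le1$, the product is $o(q^{\lambda r(S)})$. $\blacksquare$

\begin{lem}\label{lem:min}
Every orbit minimizing $E^*$ contains a configuration obtained from some $S_k$, with $k$ admissible, by lowering a subset of its tied low particles by $2$.
\end{lem}
(proof) Let $S$ minimize $E^*$, and put $h=h(S)$, $d=d(S)$ and $b=b^{h,d}$. Then $e_i\ge b_i$ for all $i$.

\textit{Step 1: the high particles.} Form $S^\circ$ by keeping the low particles and placing each high particle at $\max(a_i,b_i)$. By Lemma \ref{lem:pack}, this is a configuration with $d(S^\circ)\le d$. Call a high particle \textit{displaced} if its $\E_i$ is larger in $S$ than in $S^\circ$, and let $m$ be the number of displaced particles.

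Suppose that $i$ is loose in $S^\circ$ but not in $S$. If $e_i$ is outside the slot, then $i$ is displaced. Otherwise one of the particles $i\pm1$ lies in this slot in $S$ but not in $S^\circ$. That particle is high and not resonant, so its minimizer in Lemma \ref{lem:pack} is unique, and it is displaced. Different $i$ give different displaced particles. Hence $r(S^\circ)\le r(S)+m$, and
\[
E^*(S)-E^*(S^\circ)\ge(2-\lambda)m+2C\{d-d(S^\circ)\}.
\]
Therefore $m=0$ and $d(S^\circ)=d$.

So $S$ arises from $S^\circ$ by lowering some tied high particles. These are loose in $S^\circ$, since otherwise a new doubly occupied site would appear. Thus we may assume $S=S^\circ$. If $d\ge1$, the doubly occupied sites are $\nu,\dots,\nu+2d-2$, and the last of them gives $a_{N-h-2d}\le\nu+2d-2$.

\textit{Step 2: if $d\ge1$, then $h=\nu$.} Suppose that a low site is vacant. Take the particle of larger index at $\nu$, together with the unbroken run of particles at $\nu-2,\nu-4,\dots$, and lower each of them by $2$. The particle remaining at $\nu$ has $a_i\le\nu$. By \eqref{eq:sep}, no moved particle passes below its own $a_i$, so $E$ does not increase. The only particle that could become loose is the one remaining at $\nu$, and $a_i\le\nu$ excludes this. Since $k$ drops by one, $E^*$ decreases, a contradiction.

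\textit{Step 3: if $d=0$ and $h\ge1$, then $a_{N-h}\le\nu-2$.} Otherwise move the highest low particle to the high site $a_{N-h}$. By \eqref{eq:sep}, this site lies below all high particles. Then $k$ drops by one and $E$ does not increase. Only the moved particle can become loose, and in that case $E$ drops by at least $2$. Again $E^*$ decreases.

\textit{Step 4: the low particles.} We have shown that $k=h+2d$ is admissible and that the high particles are those of $S_k$. If $d\ge1$, all low sites are filled, as they are in $S_k$ by \eqref{eq:sep}. If $d=0$, Step 3 shows that the minimizers of Lemma \ref{lem:pack} for the $h$ lowest particles are low sites. The positions of low particles do not affect $k$ or $r$, so each of them sits at such a minimizer. $\blacksquare$

Let $k$ be admissible. By \eqref{eq:sep}, the $h$ lowest particles of $S_k$ are low, and for $d\ge1$ the $k$ lowest particles are at $b_i$. It follows that $k(S_k)=k$, and that the loose particles of $S_k$ are exactly its tied high particles. Lowering tied low particles gives $2^{\mu_k}$ orbits with the same $E^*$ and the same sign. Lemmas \ref{lem:orbit} and \ref{lem:min} now give $D=q^M(P+o(1))$.

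Finally, each $b_i$ is non-increasing in $k$. So a tied high particle of $S_k$ remains one for every larger admissible $k$, and $r_k$ is non-decreasing. The $k$th summand of $P$ has degree $k$ for $C>1$ and degree $k+r_k\le N$ for $C\le1$. These degrees increase strictly with $k$, whence $P\not\equiv0$. For $C\ne1$ they are also the slopes of $E^*(S_k)$ as a function of $C$. Hence for all but finitely many $C$ only one $k$ is minimizing, and $P$ is a monomial. This proves Case (B).

\subsection{Case (C)}\label{sec:C}
Here $1+1/c\to\beta$, and \eqref{eq:WB} becomes
\[
W(S)=c^Nq^{E(S)}\Bigl\{(-2)^{d(S)}\sigma(S)\prod_{i\ \mathrm{single}}(\beta+n_i+e_i)+o(1)\Bigr\}.
\]
Every configuration satisfies $e_i\ge b_i^{\nu,\infty}$. By Lemma \ref{lem:pack}, the minimizers of $E$ are obtained from $S_\infty$ by lowering any subset of the tied particles. The sum over these choices factorizes as $(-2)^{d(S_\infty)}\sigma(S_\infty)R(\beta)$. A tied particle $i$ gives the following factor of $R$:
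\begin{itemize}
\item $2$, if $a_i$ is low;
\item $(\beta+1)+1=\beta+2$, if $a_i=\nu$;
\item $(\beta+1)-(\beta-1)=2$, if $a_i-2$ is high and vacant;
\item $(\beta+1)(\beta+2)+2=\beta^2+3\beta+4$, if $a_i-2$ is high and occupied.
\end{itemize}
In the last case the occupant is particle $i+1$, which is single and not tied. The factor accounts for both particles, and the term $2$ comes from double occupation.

Each remaining single particle of $S_\infty$ gives the factor $\beta+n_i+e_i$. Here $n_i+e_i$ is a non-negative integer because $e_i\ge a_i$. Since $\beta^2+3\beta+4$ has no real zero, $R$ has the stated properties. This completes the proof of Theorem \ref{thm:main}. $\blacksquare$

\subsection{Solutions of the ultradiscrete equation}
Combining Theorem \ref{thm:main} with Lemma \ref{lem:ud} and Proposition \ref{prop:seed} (i), we obtain the following.

\begin{cor}
Let $\nu\ge0$ and $C$ be real and let $\kappa$ be transcendental. Then for all $N\ge1$ and $n\in\Z$ the limit of $\tau_N^\nu(n)$ has sign $\operatorname{sgn}P(\kappa)$ and amplitude \eqref{eq:amp}. These limits solve the p-ultradiscrete bilinear equations of \cite[section 3]{I}. Through \eqref{eq:w} they give a solution of the p-ultradiscrete analog of \eqref{eq:dP3} on all of $\Z$. For $C$ outside a countable set, the same holds for every real $\kappa\ne0$. $\blacksquare$
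\end{cor}

As an example, take $\nu=0$, $N=3$, $n=-1$ and $C>0$. The admissible configurations are $S_0=(4,2,0)$ and $S_2=(4,0,0)$. They have $E=-2,-4$ and $r_0=0$, $r_2=1$. Hence
\[
\tau_3^0(-1)=\begin{cases}
-q^{2}\,(\frac12+o(1))&(C>2/3)\\
-q^2\,(\frac12+2\kappa^3+o(1))&(C=2/3)\\
-q^{3C}(2\kappa^3+o(1))&(0<C<2/3).
\end{cases}
\]
If the cancellation of Lemma \ref{lem:orbit} were ignored, the transition would be placed at $C=1$. The example also shows that a restriction on $\kappa$ is necessary. At $C=2/3$ the leading coefficient changes sign at $\kappa_0=-4^{-1/3}$, so the determinant vanishes for some $c\sim\kappa_0q^{2/3}$.

We now return to the $q$-Bessel function itself.

\begin{cor}\label{cor:J}
For $Z_\nu=J_\nu$, every real $\nu\ge0$ and every $n\in\Z$,
\begin{align*}
\tau_N^\nu(n)&\sim(-1)^{\binom N2}q^{\frac{\nu N}{2}(2n+3N-3)+N(N-1)(n+N-2)}\prod_{i=0}^{N-1}\frac{f(n+\nu+N-1+i)}{\Pi_{n+2i}},\\
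w_N^\nu(n)&\sim q^{2n+\nu+5N}\,\frac{f(n+\nu+2N+1)}{f(n+\nu+2N)}\sim q^Nw_0^\nu(n+2N).
\end{align*}
\end{cor}
(proof) For large $C$ only $k=0$ contributes, and $M$ and $P$ do not depend on $C$ or $\kappa$. Since $\tau_N^\nu$ is a polynomial in $c$ of degree at most $N$, interpolation gives the same evaluation at $c=0$.

Put $b_i=\nu+2(N-1-i)$ and $u_i=b_i+n_i=n+\nu+N-1+i$. Then $\E_i(b_i+2j)=\E_i(b_i)+2j(j+u_i)$. So the dominant configuration is $e_i=b_i+2j(u_i)$, and particle $i$ is tied exactly when $u_i$ is a negative odd integer. We have $\prod_i\sigma(b_i)=(-1)^{\binom N2}$ and
\[
2\binom N3+\sum_i\E_i(b_i)=\frac{\nu N}{2}(2n+3N-3)+N(N-1)(n+N-2).
\]
This gives the first formula. On substituting it into \eqref{eq:w}, the products telescope and give the second. $\blacksquare$

For $\nu\in\Z$, the first formula replaces the six cases of \cite[section 3]{I}. The second shows that, for the pure $q$-Bessel function, the ultradiscrete Painlev\'e solution for every $N$ is a translate of the Riccati solution $N=0$.

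\section{Concluding Remarks}
We have calculated the ultradiscrete limit of the Bessel function type determinants for arbitrary real order and for the general solution of the $q$-Bessel equation, with no restriction on $N$ or $n$. Proposition \ref{prop:dual} makes one expansion valid for all $n$. For non-integer order the dominant terms cancel only for exceptional coefficients. For integer order they cancel in pairs, and the effect is measured by the number of loose particles. The discrepancy with Narasaki's function comes from the same cancellation, which depends on the lattice.

Two points remain open. When $\kappa$ is one of the at most $N$ roots of $P$, Theorem \ref{thm:main} gives only an upper bound for the amplitude, and the limit depends on further terms of $c$. Also, in Case (A) the dominant configuration is given by an $N$-step rule rather than by a closed formula. It would be interesting to apply the same method to the determinant solutions of the $q$-Painlev\'e VI equation.

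\begin{thebibliography}{99}
\bibitem{TTMS} T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma, Phys. Rev. Lett. 76 (1996) 3247--3250.
\bibitem{MIMS} N. Mimura, S. Isojima, M. Murata and J. Satsuma, J. Phys. A 42 (2009) 315206.
\bibitem{IST} S. Isojima, J. Satsuma and T. Tokihiro, J. Phys. A 45 (2012) 155203.
\bibitem{IIT} H. Igarashi, S. Isojima and K. Takemura, New Airy-type solutions of the ultradiscrete Painlev\'e II equation with parity variables, arXiv:1509.05248.
\bibitem{IT} H. Igarashi and K. Takemura, On two-parameter solutions of simultaneous ultradiscrete Painlev\'e II equation with parity variables, arXiv:1611.05385.
\bibitem{O} C. M. Ormerod, J. Nonlinear Math. Phys. 17 (2010) 87--102.
\bibitem{TT} K. Takemura and T. Tsutsui, SIGMA 9 (2013) 070.
\bibitem{ISTa} S. Isojima, J. Satsuma and S. Tabuchi, RIMS K\^oky\^uroku Bessatsu B47 (2014) 127--139 (in Japanese).
\bibitem{I} S. Isojima, Ultradiscrete limit of Bessel function type solutions of the Painlev\'e III equation, arXiv:1409.1684.
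\bibitem{I2} S. Isojima, Bessel function type solutions of the ultradiscrete Painlev\'e III equation with parity variables, Japan J. Indust. Appl. Math. 34 (2017).
\bibitem{KOS} K. Kajiwara, Y. Ohta and J. Satsuma, Casorati determinant solutions for the discrete Painlev\'e III equation, J. Math. Phys. 36 (1995) 4162--4174; equation numbers as in arXiv:solv-int/9412004.
\bibitem{BF} T. H. Baker and P. J. Forrester, Transformation formulae for multivariable basic hypergeometric series, arXiv:math/9803146.
\bibitem{DW} A. W. M. Dress and W. Wenzel, Valuated matroids: a new look at the greedy algorithm, Appl. Math. Lett. 3 (1990) 33--35.
\bibitem{GP} D. Grinberg and F. Petrov, A greedoid and a matroid inspired by Bhargava's $p$-orderings, Electron. J. Combin. 28 (2021) P3.6.
\end{thebibliography}
\end{document}
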